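# A short proof of the rate of penalized pseudolikelihood in network logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Niu, Halder, Bhattacharya and Michailidis proved that $\ell_1$-penalized pseudolikelihood estimates the interaction strength and the sparse regression vector of an Ising regression model at rate $\sqrt{\log d/N}$. Their result uses one sample and holds at any temperature. We give a short, self-contained proof. The main step, a lower bound on the curvature of the loss, follows from the elementary tail bound that controls the gradient, together with Cauchy–Schwarz. The same argument allows $d\gg N$ under a restricted eigenvalue condition.

## 1. Introduction

### The theorem

Let $A$ be a real symmetric $N\times N$ matrix with zero diagonal, and let $Z$ be a deterministic $N\times d$ matrix. Write $\|A\|_\infty$ for the largest absolute row sum of $A$ and $\|A\|_F$ for its Frobenius norm. We observe one sample $X\in\{-1,1\}^N$ from
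$$
\mathbb P(X=x)\ \propto\ \exp\Big(\tfrac{\beta}{2}\,x^\top Ax+x^\top Z\theta\Big).
$$
Put $\gamma=(\beta,\theta)\in\mathbb R^{d+1}$ and $U=[\,AX,\ Z\,]$, with coordinates and columns indexed by $0,\dots,d$. Then
$$
\mathbb E[X_i\mid X_j,\ j\ne i]=\tanh\big((U\gamma)_i\big). \tag{1}
$$
The penalized pseudolikelihood estimator $\hat\gamma$ minimizes, over $g\in\mathbb R^{d+1}$, the convex function
$$
F(g)=\frac1N\sum_{i=1}^N\Big[\log\cosh\big((Ug)_i\big)-X_i(Ug)_i\Big]+\lambda\sum_{j=1}^d|g_j| .
$$
The conditional law and the estimator are exactly those of [13]. The joint law is displayed there without the factor $\frac12$, which is needed for (1).

**Theorem 1** ([13, Theorem 2.4]). *Fix $\beta\in\mathbb R$ and $s,K,M,\Theta>0$. Suppose that*
$$
\|A\|_\infty\le K,\qquad \max_{i,j}|Z_{ij}|\le M,\qquad \|\theta\|_\infty\le\Theta,\qquad \|\theta\|_0\le s,
$$
$$
\liminf_{N\to\infty}\lambda_{\min}(Z^\top Z/N)>0,\qquad \liminf_{N\to\infty}\|A\|_F^2/N>0 .
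$$
*There are constants $\delta,C>0$ such that the following holds for $\lambda=\delta\sqrt{\log(d+1)/N}$. With probability $1-o(1)$ as $N,d\to\infty$ with $d=o(N)$, the function $F$ has a minimizer, and every minimizer satisfies*
$$
\|\hat\gamma-\gamma\|_2\le\|\hat\gamma-\gamma\|_1\le C\sqrt{\frac{\log d}{N}} .
$$

### Previous work

Chatterjee [4] analysed single-sample pseudolikelihood estimation of $\beta$ for general interaction matrices. Joint estimation with a constant field was treated by Ghosal and Mukherjee [9], and for spin glasses by Chen, Sen and Wu [5]. Daskalakis, Dikkala and Panageas [8] obtained the rate $N^{-1/2}$ in the present model for fixed $d$.

Dagan, Daskalakis, Dikkala, Goel and Kandiros [6] proved general bounds in terms of metric entropy. When $\|A\|_F^2\asymp N$, these give error of order $(\log d/N)^{1/6}$ over an $\ell_1$ ball. They note that a fast rate is possible under a nonconvex $\ell_0$ constraint. Miles and Bhattacharya [11] study sparse regression on bounded-degree hypergraphs, with the interactions known. None of these results contains Theorem 1.

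The only proof of Theorem 1 that I know is the original one, which runs through eleven lemmas. It bounds the gradient of the loss from above and the curvature from below. The gradient part can be shortened by known arguments based on Chatterjee's exchangeable pairs [3]; see [12, Lemma 1] and [6, Lemma 8].

The real difficulty is curvature: the random column $AX$ must not be close to a combination of the columns of $Z$. The proof in [13] projects out those columns and then uses:

- the covering lemma of [7], to reduce to Dobrushin's regime by conditioning;
- a coupling estimate in that regime, to bound variances from below;
- an inequality for the singular values of a matrix product;
- concentration of linear and quadratic forms in that regime, the latter from [1].

### What is new

**A direct proof of curvature.** Let $\xi=X-\tanh(U\gamma)$ be the vector of residuals. We test the columns of $U$ against the single vector $A\xi$. The inner product with a column of $Z$ is a conditionally centred sum, of the same kind as a coordinate of the gradient, so it is small. The inner product with $AX$ is another such sum plus
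$$
\sum_i(A^2)_{ii}\,X_i\xi_i .
$$
A residual always has the sign of its spin, and its size is bounded below. Hence this last term is at least a constant times $\|A\|_F^2$ for *every* configuration. This separates $AX$ from the columns of $Z$, and it replaces the projection and all four tools above.

**An extension.** Since nothing is projected out, no dimension count is needed. Theorem 2 in Section 3 is a finite-sample bound for the same estimator that allows $d\gg N$. It also contains the more general Proposition A.1 of [13], without that proposition's hypothesis $d=o(\|A\|_F^2)$.

The remaining ingredients are known, and we prove them in full. Step 1 is a direct form of Chatterjee's argument [3]. Step 3 is the usual lasso argument with localization by convexity [2, 14]. The vector $A\xi$ acts as an instrumental variable, an idea familiar from linear spatial autoregression [10]. Here it appears only in the proof.

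## 2. Proof of Theorem 1

Replace $(A,\beta,Z,\theta,\lambda)$ by $(A/K,\,K\beta,\,Z/M,\,M\theta,\,\lambda/M)$. This preserves the law of $X$ and rescales $\hat\gamma$ in the same way as $\gamma$. Write $\|y\|_N=\|y\|_2/\sqrt N$ for $y\in\mathbb R^N$. For large $N$ we may therefore assume
$$
\|A\|_\infty\le1,\qquad \max_{i,j}|Z_{ij}|\le1,\qquad |\beta|+\|Z\theta\|_\infty\le B,\qquad \|\theta\|_0+1\le k, \tag{2}
$$
and $\|Zv\|_N\ge\kappa\|v\|_2$ for all $v\in\mathbb R^d$. Here $B$, $k$ and $\kappa\in(0,1]$ are constants. In particular, the entries of $U$ lie in $[-1,1]$ and $\|U\gamma\|_\infty\le B$. Define the following numbers in $(0,1]$:
$$
\alpha=\frac{\|A\|_F^2}{N},\qquad \rho=1-\tanh B,\qquad q=\frac1{\cosh^{2}(B+1)},\qquad \mu=\kappa\rho\alpha .
$$

### Step 1. One tail bound

Let $\xi(x)=x-\tanh(\beta Ax+Z\theta)$, with $\tanh$ applied coordinatewise. Thus $\xi=\xi(X)$ and $\|\xi(x)\|_\infty\le2$. Let $x^{(i)}$ denote $x$ with its $i$th sign flipped.

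Call a map $w:\{-1,1\}^N\to[-1,1]^N$ *admissible* if, for every $i$,

- $w_i(x)$ does not depend on $x_i$, and
- $\|w(x)-w(x^{(i)})\|_1\le2$ for all $x$.

Constant maps into $[-1,1]^N$ are admissible. So is $x\mapsto Hx$ whenever $H$ is symmetric, has zero diagonal and satisfies $\|H\|_\infty\le1$.

**Lemma.** *Let $D=6+2B$. For every admissible $w$ and every $\lambda>0$,*
$$
\mathbb P\big(|\xi^\top w(X)|>N\lambda/2\big)\le2\exp\Big(-\frac{N\lambda^2}{16D}\Big).
$$

*Proof.* Let $S(x)=\xi(x)^\top w(x)$. One flip changes $\xi(x)$ by at most $2+2B$ in $\ell_1$ norm. It therefore changes $S$ by at most $(2+2B)+2\cdot2=D$.

The function $S_i(x)=\min\{S(x),S(x^{(i)})\}$ does not depend on $x_i$. Since $0\le S-S_i\le D$, for $t\ge0$ we have
$$
0\le e^{tS}-e^{tS_i}\le tD\,e^{tS}.
$$
By (1), $\mathbb E[\xi_iw_ie^{tS_i}]=0$. Hence $\varphi(t)=\mathbb E e^{tS}$ satisfies
$$
\varphi'(t)=\sum_{i=1}^N\mathbb E\big[\xi_iw_i\,(e^{tS}-e^{tS_i})\big]\le2NDt\,\varphi(t).
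$$
Thus $\varphi(t)\le e^{NDt^2}$. Apply Markov's inequality with $t=\lambda/(4D)$, and repeat with $-w$ in place of $w$. ∎

Let $H$ be $A^2$ with its diagonal set to zero, and put $V=[\,HX,\ AZ\,]$. We have $\|H\|_\infty\le1$, and the entries of $AZ$ lie in $[-1,1]$. So each of the $2(d+1)$ columns of $U$ and $V$ is an admissible function of $X$. If
$$
\lambda\ge8\sqrt{(3+B)\log(d+1)/N}, \tag{3}
$$
then the bound in the lemma is at most $2(d+1)^{-2}$. By a union bound, with probability at least $1-4/(d+1)$,
$$
\|U^\top\xi\|_\infty\le N\lambda/2\qquad\text{and}\qquad\|V^\top\xi\|_\infty\le N\lambda/2 . \tag{4}
$$
Fix an outcome satisfying (4). The rest of the proof is deterministic.

### Step 2. Curvature

Since $X_i\xi_i=1-X_i\tanh((U\gamma)_i)\ge\rho$ and $(A^2)_{ii}=\sum_jA_{ij}^2$, we have
$$
T:=\sum_i(A^2)_{ii}X_i\xi_i\ \ge\ \rho\alpha N .
$$
Let $\Delta=(u,v)\in\mathbb R\times\mathbb R^d$, so that $U\Delta=uAX+Zv$. Separating the diagonal of $A^2$ gives the identity
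$$
(A\xi)^\top U\Delta=uT+\xi^\top V\Delta .
$$
By Cauchy–Schwarz and (4),
$$
\rho\alpha\,|u|\le\|A\xi\|_N\,\|U\Delta\|_N+\tfrac\lambda2\|\Delta\|_1 . \tag{5}
$$
The assumption on $Z$ and the bound $\|AX\|_N\le1$ give
$$
\kappa\|\Delta\|_2\le|u|+\|Zv\|_N\le2|u|+\|U\Delta\|_N . \tag{6}
$$
Multiply (6) by $\rho\alpha$ and insert (5). For any $R\ge2\|A\xi\|_N+\alpha$, we obtain
$$
\mu\|\Delta\|_2\le R\,\|U\Delta\|_N+\lambda\|\Delta\|_1 . \tag{7}
$$
Since $\|A\xi\|_\infty\le2$, the choice $R=5$ is always allowed.

### Step 3. Convexity

Put $\varepsilon=16R^2\sqrt k\,\lambda/(q\mu^2)$, and suppose that
$$
8\sqrt k\,\lambda\le\mu\qquad\text{and}\qquad4\sqrt k\,\varepsilon<1. \tag{8}
$$
The set $\mathcal K=\{\Delta:F(\gamma+\Delta)\le F(\gamma)\}$ is closed and convex, and it contains $0$. Take $\Delta=(u,v)\in\mathcal K$ with $\|\Delta\|_1\le1$.

The smooth part of $F$ has gradient $-U^\top\xi/N$ at $\gamma$. Also $\|U\Delta\|_\infty\le1$, and $(\log\cosh)''\ge q$ on $[-B-1,B+1]$. Taylor's theorem and (4) give
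$$
0\ge F(\gamma+\Delta)-F(\gamma)\ge\tfrac q2\|U\Delta\|_N^2-\tfrac\lambda2\|\Delta\|_1+\lambda\big(\|\theta+v\|_1-\|\theta\|_1\big).
$$
The set $J=\{0\}\cup\operatorname{supp}\theta$ has at most $k$ elements, so
$$
\|\theta+v\|_1-\|\theta\|_1\ge\|\Delta\|_1-2\|\Delta_J\|_1\ge\|\Delta\|_1-2\sqrt k\,\|\Delta\|_2 .
$$
Combining the last two displays,
$$
q\|U\Delta\|_N^2+\lambda\|\Delta\|_1\le4\sqrt k\,\lambda\|\Delta\|_2 . \tag{9}
$$
By (8) and (9), $\lambda\|\Delta\|_1\le\frac\mu2\|\Delta\|_2$. Then (7) gives $\|U\Delta\|_N\ge\mu\|\Delta\|_2/(2R)$. Substituting this into (9) yields
$$
\|\Delta\|_2\le\varepsilon,\qquad\|\Delta\|_1\le4\sqrt k\,\varepsilon<1 . \tag{10}
$$

So $\mathcal K$ contains no point with $\|\Delta\|_1=1$. Being convex and containing $0$, it lies inside the unit $\ell_1$ ball. Hence $\mathcal K$ is compact and (10) holds throughout $\mathcal K$. It follows that $F$ attains its minimum, and that $\Delta=\hat\gamma-\gamma$ satisfies (10) for every minimizer $\hat\gamma$.

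To finish, take $R=5$ and any fixed $\delta\ge8\sqrt{3+B}$. Then (3) holds, $\mu$ is bounded away from zero, and $\lambda\to0$. So $\varepsilon=O(\lambda)$ and (8) holds for large $N$. Therefore (10) holds for every minimizer with probability at least $1-4/(d+1)$, which proves Theorem 1. ∎

## 3. More covariates than observations, and denser networks

This section is not needed for Theorem 1. Two small changes to the proof give a stronger result.

**Theorem 2.** *Assume (2), and put $\alpha=\|A\|_F^2/N$. Suppose that, for some $\kappa\in(0,1]$,*
$$
\|Zv\|_N\ge\kappa\|v\|_2\qquad\text{whenever}\qquad\|v\|_1\le8\sqrt k\,\|v\|_2 . \tag{11}
$$
*There is a constant $C$, depending only on $B$ and $\kappa$, with the following property. If*
$$
8\sqrt{\frac{(3+B)\log(d+1)}{N}}\le\lambda<\frac{\alpha}{4Ck},
$$
*then with probability at least $1-5/(d+1)$, the function $F$ has a minimizer, and every minimizer satisfies*
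$$
\|\hat\gamma-\gamma\|_2\le\frac{C\sqrt k\,\lambda}{\alpha},\qquad\|\hat\gamma-\gamma\|_1\le\frac{4Ck\lambda}{\alpha}.
$$

*Proof.* Keep the notation of Section 2 and take $C=400(1+B)/(q\kappa^2\rho^2)$. In particular, $\lambda\le\alpha$.

*The design.* The eigenvalue assumption was used only to obtain the conclusion of (6),
$$
\kappa\|\Delta\|_2\le2|u|+\|U\Delta\|_N .
$$
Step 3 needs this only for vectors satisfying (9), and these have $\|\Delta\|_1\le4\sqrt k\|\Delta\|_2$. Take such a vector. If $\|v\|_1\le8\sqrt k\|v\|_2$, then (6) follows from (11). Otherwise $\|v\|_2\le\frac12\|\Delta\|_2$, so $\|\Delta\|_2\le2|u|$ and the conclusion holds again.

*A smaller value of $R$.* Let $P=(|A_{ij}|)_{i,j}$ and $G=P^2(I+BP)$. The matrix $G$ has nonnegative entries and column sums at most $1+B$. The eigenvalues of $P$ lie in $[-1,1]$, so
$$
\operatorname{tr}G\le(1+B)\operatorname{tr}P^2=(1+B)N\alpha .
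$$
The formula for $\xi(x)$ makes sense on $[-1,1]^N$. On that cube, $f(x)=A^2\xi(x)$ satisfies
$$
|f_i(x)|\le2,\qquad|f_i(x)-f_i(y)|\le\sum_jG_{ij}|x_j-y_j| .
$$
For $x\in\{-1,1\}^N$, let $w_i(x)$ be the value of $f_i$ at $x$ with $x_i$ replaced by $0$. Then
$$
|w_i(x)-w_i(x^{(j)})|\le2G_{ij},\qquad |f_i(x)-w_i(x)|\le G_{ii}.
$$
In particular, $w/(2+B)$ is admissible. By the lemma, outside an event of probability at most $2(d+1)^{-2}\le1/(d+1)$,
$$
\|A\xi\|_N^2=\frac{\xi^\top f(X)}N\le\frac{\xi^\top w(X)+2\operatorname{tr}G}{N}\le\frac{(2+B)\lambda}2+2(1+B)\alpha\le3(1+B)\alpha .
$$
We may therefore take $R=5\sqrt{(1+B)\alpha}$ in (7). This gives $\varepsilon=C\sqrt k\,\lambda/\alpha$. The assumption $\lambda<\alpha/(4Ck)$ implies both conditions in (8), and (10) is the claimed bound. ∎

**Denser networks.** For fixed $k$ and $\lambda=\delta\sqrt{\log(d+1)/N}$ with $\delta$ as above, both errors are
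$$
O\!\left(\frac{\sqrt{N\log d}}{\|A\|_F^2}\right)
$$
with probability $1-o(1)$, provided that $d\to\infty$ and $\log d=o(\|A\|_F^4/N)$. This is [13, Proposition A.1] without its additional hypothesis $d=o(\|A\|_F^2)$.

**More covariates than observations.** Suppose that $B$ is bounded, that $\kappa$ and $\alpha$ are bounded away from zero, and that $k\sqrt{\log d/N}\to0$. Theorem 2 then gives the classical $\ell_2$ and $\ell_1$ rates
$$
\sqrt{k\log d/N}\qquad\text{and}\qquad k\sqrt{\log d/N}
$$
for the joint estimator. In [13, Theorem 2.9], which concerns random designs under different assumptions, the regime $d\gg N$ is treated only with $\beta$ known.

Condition (11) can hold in this regime. Let the rows of $Z$ be i.i.d. in $[-1,1]^d$ with second-moment matrix $\Sigma\succeq2\kappa^2I$. By Hoeffding's inequality and a union bound, all entries of $Z^\top Z/N-\Sigma$ are $O(\sqrt{\log d/N})$ with probability tending to one. Uniformly on the cone in (11), we then have
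$$
\|Zv\|_N^2\ge\Big(2\kappa^2-O\big(k\sqrt{\log d/N}\big)\Big)\|v\|_2^2,
$$
which gives (11) for large $N$.

## References

1. R. Adamczak, M. Kotowski, B. Polaczyk and M. Strzelecki. A note on concentration for polynomials in the Ising model. *Electron. J. Probab.* 24 (2019).
2. P. Bickel, Y. Ritov and A. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37 (2009).
3. S. Chatterjee. Stein's method for concentration inequalities. *Probab. Theory Related Fields* 138 (2007). See also his thesis, arXiv:math/0507526.
4. S. Chatterjee. Estimation in spin glasses: a first step. *Ann. Statist.* 35 (2007).
5. W.-K. Chen, A. Sen and Q. Wu. Joint parameter estimations for spin glasses. arXiv:2406.10760.
6. Y. Dagan, C. Daskalakis, N. Dikkala, S. Goel and A. V. Kandiros. Statistical estimation from dependent data. *ICML* 2021. arXiv:2107.09773.
7. Y. Dagan, C. Daskalakis, N. Dikkala and A. V. Kandiros. Learning Ising models from one or multiple samples. *STOC* 2021. arXiv:2004.09370.
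8. C. Daskalakis, N. Dikkala and I. Panageas. Regression from dependent observations. *STOC* 2019. arXiv:1905.03353.
9. P. Ghosal and S. Mukherjee. Joint estimation of parameters in Ising model. *Ann. Statist.* 48 (2020).
10. L.-F. Lee. GMM and 2SLS estimation of mixed regressive, spatial autoregressive models. *J. Econometrics* 137 (2007).
11. J. Miles and S. Bhattacharya. Inference in high-dimensional logistic regression under tensor network dependence. arXiv:2603.20082.
12. R. Mukherjee, S. Mukherjee and M. Yuan. Global testing against sparse alternatives under Ising models. *Ann. Statist.* 46 (2018). arXiv:1611.08293.
13. S. Mukherjee, Z. Niu, S. Halder, B. B. Bhattacharya and G. Michailidis. High dimensional logistic regression under network dependence. *J. Mach. Learn. Res.* 25 (2024). arXiv:2110.03200.
14. S. van de Geer. High-dimensional generalized linear models and the lasso. *Ann. Statist.* 36 (2008).

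Numbered statements in [6], [12] and [13] refer to the arXiv versions.
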